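\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}
\newtheorem{conj}[propo]{Conjecture}
\newtheorem{prob}[propo]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Es}{\mathbb{E}_{\mathrm{sh}}}

\begin{document}

\title{Terwilliger's finiteness conjecture for graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terwilliger conjectured in 1983 that every $(s,c,a,k)$-graph is finite, and proved this for $a\leq c$. By recent work of Chen, the open case for girth at least $5$ is $c=2$. We prove that an $(s,2,a,k)$-graph with $s\geq 3$ is finite, whatever its valency $k$, if $s$ is even and $a\leq 2s-3$, or if $s$ is odd and $a\leq (s-1)/2$. We also prove finiteness when $8k\leq a(s-3)$, and when $a=3$. It follows that, for each fixed $a$, the conjecture holds for all $c$ and $k$ and all but finitely many girths, and that it holds without exception for $a\leq 3$.
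\end{abstract}

\maketitle

\noindent{\bf Keywords:} $(s,c,a,k)$-graph, distance-regular graph, girth, harmonic function.

\noindent{\bf Math. Subj. Class.:} 05E30; 05C12; 05C63

\section{Introduction}

For a vertex $x$ of a connected graph $\Gamma$, let $\Gamma_i(x)$ be the set of vertices at distance $i$ from $x$, and write $\Gamma(x)=\Gamma_1(x)$. Let $s,c,k\geq 2$ and $a\geq 0$ be integers. Then $\Gamma$ is called an \emph{$(s,c,a,k)$-graph} if it has maximum valency $k$ and girth $2s-1$ or $2s$, and if, for every vertex $x$,
\[
|\Gamma(y)\cap\Gamma_{s-1}(x)|=
\begin{cases}
a & \text{for all } y\in\Gamma_{s-1}(x),\\
c & \text{for all } y\in\Gamma_{s}(x).
\end{cases}
\]
Thus $\Gamma$ behaves like a distance-regular graph as far as distance $s$, and nothing is assumed at larger distances. For $s=2$ the non-complete examples are the amply regular graphs with $\lambda=a$ and $\mu=c$, see \cite[Section 1.1]{BCN}.

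These graphs were introduced by Terwilliger \cite{Ter} in his work on the diameter of distance-regular graphs. He showed that they are finite when $a\leq c$, and proposed that this restriction is unnecessary.

\begin{conj}[Terwilliger \cite{Ter}]\label{conj}
Every $(s,c,a,k)$-graph is finite.
\end{conj}

Recent progress has come from discrete Ricci curvature. Chen and Liu \cite{CL} improved the diameter bounds in the range $a\leq c$. Chen, Hu, Liu and Zhang \cite{CHLZ} proved the conjecture for $s=2$ and $a\leq 6c-9$. Then Chen \cite{Chen} proved it for $s=2$, $c>7$ and for $s>2$, $c>2$. He singles out $c=2$ as apparently the hardest case. For $c=2$ and $a>2$, his only result uniform in $s$ is that $(s,2,3,k)$-graphs with $k\geq 10^8$ are finite.

We study the case $c=2$. The first theorem allows $a$ to grow linearly with the girth, and puts no condition on the valency.

\begin{theo}\label{thm-girth}
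Let $\Gamma$ be an $(s,2,a,k)$-graph with $s\geq 3$. Then $\Gamma$ is finite in each of the following cases:
\begin{itemize}
\item[(1)] $s$ is even and $a\leq 2s-3$;
\item[(2)] $s$ is odd and $a\leq (s-1)/2$.
\end{itemize}
\end{theo}

The second theorem deals with the other end of the range for $a$.

\begin{theo}\label{thm-dense}
Every $(s,2,a,k)$-graph with $8k\leq a(s-3)$ is finite.
\end{theo}

The third theorem removes the bound on the valency from Chen's result for $a=3$.

\begin{theo}\label{thm-three}
Every $(s,2,3,k)$-graph with $s\geq 3$ is finite.
\end{theo}

Together with the earlier results, these theorems give a statement for all values of $c$.

\begin{corol}\label{cor}
Suppose that $s\geq 2a$ or that $a\leq 3$. Then, for all $c$ and $k$, every $(s,c,a,k)$-graph is finite, and there are only finitely many such graphs up to isomorphism.
\end{corol}

We do not prove Conjecture \ref{conj} in full, and we add nothing to the case $s=2$. For $s\geq 3$, what remains is contained in the following problem.

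\begin{prob}
{\rm Decide whether there is an infinite $(s,2,a,k)$-graph with $a\geq 4$ and $3\leq s<\min\{2a,\,3+8k/a\}$.}
\end{prob}

Our basic inequality is of Bochner type, as in the theory of Bakry and \'Emery \cite{BE}. The closest earlier work is \cite{Chen}, where such inequalities are applied to $(s,c,a,k)$-graphs at two scales whose sum is $s$. Here we expand a function along arcs into orthogonal increments. On the cycles of length $2s-1$, the correlation between two arcs of total length $s$ then reduces to a single unknown term. This term contributes $O(a^2)$ to the inequality, while the same cycles contribute about $as$ with the opposite sign.

Section 2 collects the results that we quote and some facts about arcs. In Section 3 we reduce finiteness to a linear inequality between the variances of the increments. The basic inequality is proved in Section 4, and the results stated above are deduced from it in Section 5.

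\section{Preliminaries}

Graphs are simple, undirected and connected, and may be infinite.

\subsection{Known results}

Parts (3) and (4) of the next theorem are needed only for Corollary \ref{cor}. Part (4) is a special case of the theorem of Chen mentioned above.

\begin{theo}\label{known}
Let $\Gamma$ be an $(s,c,a,k)$-graph.
\begin{itemize}
\item[(1)] {\rm \cite[Lemma 3.2]{Ter}} $\Gamma$ is regular or bipartite.
\item[(2)] {\rm \cite{Ter}} If $a\leq c$, then $\Gamma$ is finite.
\item[(3)] {\rm \cite{CHLZ}} If $s=2$ and $a\leq 6c-9$, then $\Gamma$ is finite.
\item[(4)] {\rm \cite{Chen}} If $s\geq 5$ and $c\geq 3$, then $\Gamma$ is finite.
\end{itemize}
\end{theo}

We prove Theorems \ref{thm-girth}--\ref{thm-three} by contradiction. In view of Theorem \ref{known}(2), we assume from now on, except in the proof of Corollary \ref{cor}, that
\begin{center}
\emph{$\Gamma$ is an infinite $(s,2,a,k)$-graph with $s\geq 3$ and $a\geq 3$.}
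\end{center}
Since $a>0$, the graph $\Gamma$ has closed walks of length $2s-1$. So it is not bipartite, its girth is $2s-1$, and it is regular of valency $k$. Set
\[
q=s-1,\qquad r=k-1,\qquad t=\lfloor s/2\rfloor,\qquad t'=\lceil s/2\rceil .
\]
As $\Gamma$ is infinite, some vertex of $\Gamma_q(x)$ has a neighbour in $\Gamma_s(x)$. Hence
\begin{equation}\label{eq-r}
r\geq a+1\geq 4.
\end{equation}

\subsection{Long and short arcs}

A \emph{$j$-arc from $x$} is a walk $p=(x_0,\ldots,x_j)$ with $x_0=x$ and $x_{i-1}\neq x_{i+1}$ for $0<i<j$. We write $p|_i$ for its initial $i$-arc. Two arcs from $x$ are \emph{divergent} if their first edges are different. Divergent arcs of lengths $i$ and $j$ together form an $(i+j)$-arc through $x$.

Since the girth is $2q+1$, two arcs with the same first vertex, the same last vertex, and total length at most $2q$ are equal. In particular, an arc of length at most $q$ is the unique geodesic between its ends.

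We call an $s$-arc \emph{long} if its ends are at distance $s$, and \emph{short} otherwise. The ends of a short $s$-arc $p$ are at distance $q$. The $q$-arc with the same first and last vertices as $p$ is called the \emph{spine} of $p$ and is denoted by $\hat p$. Two distinct $s$-arcs with the same first and last vertices are called \emph{mates}.

\begin{lemma}\label{lem-arcs}
The following hold.
\begin{itemize}
\item[(1)] Each $q$-arc is the initial segment of exactly $a$ short $s$-arcs, and is the spine of exactly $a$ short $s$-arcs.
\item[(2)] A long $s$-arc has one mate, and a short $s$-arc has $a-1$ mates.
\item[(3)] Two mates form a $2s$-cycle. A short $s$-arc and its spine form a $(2q+1)$-cycle.
\end{itemize}
\end{lemma}

\begin{proof}
If $d(x,u)\in\{q,s\}$, then the $s$-arcs from $x$ to $u$ correspond to the vertices of $\Gamma(u)\cap\Gamma_q(x)$. So (1) and (2) follow from the definition of $\Gamma$.

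Consider either pair of arcs in (3). If they shared their first or last edge, then deleting that edge would leave distinct arcs with the same ends and total length at most $2q$. So they form a closed walk which does not backtrack at any vertex. Its length is less than twice the girth, and hence it is a cycle.
\end{proof}

\begin{lemma}\label{lem-uniform}
Let $p$ be a uniformly random short $s$-arc from a vertex $x$.
\begin{itemize}
\item[(1)] Both $p|_q$ and $\hat p$ are uniformly distributed on the $q$-arcs from $x$.
\item[(2)] The pairs $(p|_q,\hat p)$ and $(\hat p,p|_q)$ have the same distribution.
\item[(3)] If $i,j\geq 1$ and $i+j\leq q$, then $(p|_i,\hat p|_j)$ is uniformly distributed on the divergent pairs of arcs from $x$ of lengths $i$ and $j$.
\item[(4)] The map $p\mapsto(p|_t,\hat p|_{t'})$ is a bijection onto the set of divergent pairs of arcs from $x$, of lengths $t$ and $t'$, which together form a short $s$-arc.
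\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is Lemma \ref{lem-arcs}(1). By Lemma \ref{lem-arcs}(3), the short $s$-arcs from $x$ correspond to the directed $(2q+1)$-cycles through $x$. Reversing the direction interchanges $p|_q$ and $\hat p$, and this gives (2). An $(i+j)$-arc extends at a given end to $r^{q-i-j}$ arcs of length $q$, each of which lies in exactly $a$ cycles of length $2q+1$. This gives (3). Finally, an $s$-arc lies in one $(2q+1)$-cycle if it is short and in none if it is long, so (4) holds.
\end{proof}

\section{A reduction}

For a real function $f$ on the vertices of $\Gamma$, let $Pf(x)$ be the mean of $f$ on $\Gamma(x)$. We call $f$ \emph{admissible} if $f$ is not constant, $Pf-f$ is constant, and $|f(x)-f(y)|$ is bounded over all edges $\{x,y\}$. The next lemma is a variant of a familiar rescaling construction of harmonic functions, compare \cite{ST,Tro}.

\begin{lemma}\label{lem-exist}
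Some infinite $(s,2,a,k)$-graph carries an admissible function.
\end{lemma}

\begin{proof}
Fix a vertex $o$ of $\Gamma$ and put $h(x)=d(o,x)$. For $0<z<1$ let
\[
f_z=(1-z)\sum_{n\geq 0}z^nP^nh .
\]
Since $|P^nh-h|\leq n$, the function $f_z-h$ is bounded. So the supremum $L_z$ of $|f_z(x)-f_z(y)|$ over all edges is finite, and $L_z\geq 1$ because $h$ is unbounded. Moreover,
\[
Pf_z-f_z=\frac{1-z}{z}\,(f_z-h),
\]
so $(Pf_z-f_z)/L_z$ changes by at most $2(1-z)/z$ along any edge.

Choose adjacent vertices $x_z,y_z$ with $f_z(y_z)-f_z(x_z)\geq L_z/2$. Root $\Gamma$ at $x_z$, and consider the $1$-Lipschitz function $(f_z-f_z(x_z))/L_z$. There are only finitely many isomorphism types of rooted balls of each radius. By a diagonal argument, along some sequence $z\to 1$ the rooted balls of each radius stabilise and the functions converge on them.

The limit graph is infinite. It is an $(s,2,a,k)$-graph, since the defining conditions can be read off from balls of bounded radius. The limit function is admissible.
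\end{proof}

Replacing $\Gamma$ by this limit, we may assume that $\Gamma$ carries an admissible function $f$. Let $d_0$ be the constant value of $Pf-f$.

For an arc $p=(x_0,x_1,\ldots)$ of length at least $j\geq 1$, put $e_j=f(x_j)-f(x_{j-1})$ and define the \emph{increments}
\[
D_1(p)=\frac{r}{r-1}\,(e_1-d_0),\qquad
D_j(p)=\frac{r}{r-1}\Big(e_j-\frac{e_{j-1}+kd_0}{r}\Big)\quad (j\geq 2).
\]
Apart from the factor $r/(r-1)$, the number $D_j(p)$ is $f(x_j)$ minus the mean of $f$ over all vertices which extend $p|_{j-1}$ to a $j$-arc. So, for a uniformly random arc from $x$, the increment $D_j$ has mean zero given $p|_{j-1}$. In particular the $D_j$ are orthogonal to each other and to the constants. We write
\[
\delta_j(x)=\E\, D_j^2,
\]
where the mean is taken over the $j$-arcs from $x$. Each $\delta_j$ is a bounded non-negative function.

Solving the recurrence for $e_j$ and summing, we obtain
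\begin{equation}\label{eq-expand}
f(x_j)-f(x_0)=\beta_j+\sum_{i=1}^{j}w_{j-i}D_i(p),\qquad\text{where } w_n=1-r^{-n-1},
\end{equation}
and $\beta_j$ depends only on $j$, $k$ and $d_0$.

\begin{lemma}\label{lem-rec}
We have
\begin{align*}
r\delta_2&\leq kP\delta_1-(k/r)\delta_1,\\
r\delta_3&=kP\delta_2-(1-r^{-2})\delta_1,\\
r\delta_{j+1}&=kP\delta_j-\delta_{j-1}\qquad (j\geq 3).
\end{align*}
\end{lemma}

\begin{proof}
The common factor $r^2/(r-1)^2$ may be ignored. Then $\delta_1(v)$ is the variance of $f$ on $\Gamma(v)$. For $x\in\Gamma(v)$, let $V(x,v)$ be the variance of $f$ on $\Gamma(v)\setminus\{x\}$. A direct calculation gives
\begin{equation}\label{eq-V}
V(x,v)=\frac{k}{r}\,\delta_1(v)-\frac{k}{r^2}\,\big(f(x)-f(v)-d_0\big)^2 .
\end{equation}
For $j\geq 2$, the number $\delta_j(x)$ is the mean value of $V$ on the last edge of a $(j-1)$-arc from $x$.

Average \eqref{eq-V} over $v\in\Gamma(x)$. The mean of the square is at least $\delta_1(x)$, and this gives the first relation.

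To compute $kP\delta_j(x)$, consider the $(j-1)$-arcs from the neighbours of $x$. Those whose second vertex is not $x$ correspond to the $j$-arcs from $x$, and contribute $r\delta_{j+1}$. If $j\geq 3$, the others give each $(j-2)$-arc from $x$ exactly $r$ times, and contribute $\delta_{j-1}$. If $j=2$, they contribute the mean of $V(v,x)$ over $v\in\Gamma(x)$, which is $(1-r^{-2})\delta_1(x)$ by \eqref{eq-V}.
\end{proof}

The following proposition is the source of each contradiction in Section 5.

\begin{propo}\label{prop-red}
Let $h_1,\ldots,h_s$ be real numbers such that
\[
h_j<0\ \text{ for } j<t,\qquad h_j\geq 0\ \text{ for } j>t,\qquad h_1+\cdots+h_s<0 .
\]
Then $\sum_j h_j\delta_j(x)<0$ for some vertex $x$.
\end{propo}

\begin{proof}
Fix a vertex $o$. For $0<z<1$ and a bounded function $g$, put
\[
\nu_z(g)=\sum_{n\geq 0}z^nP^ng(o).
\]
If $g\geq 0$, then $0\leq\nu_z(Pg)\leq \nu_z(g)/z$.

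The function $\delta_1$ is not identically zero. Otherwise $f$ would be constant on each neighbourhood, and hence constant, as $\Gamma$ is connected and not bipartite. Thus $\nu_z(\delta_1)>0$.

By Lemma \ref{lem-rec}, the ratios $\nu_z(\delta_j)/\nu_z(\delta_1)$ stay bounded as $z\to 1$. Along a suitable sequence they converge to numbers $\Delta_j\geq 0$, for $j\leq s$, with $\Delta_1=1$. The same lemma gives
\[
\Delta_2\leq 1-r^{-2},\qquad r\Delta_3\leq k\Delta_2-(1-r^{-2}),\qquad r\Delta_{j+1}\leq k\Delta_j-\Delta_{j-1}\quad (j\geq3).
\]
Since $k=r+1$, induction shows that $1=\Delta_1\geq\Delta_2\geq\cdots\geq\Delta_s\geq 0$. Therefore
\[
\sum_jh_j\Delta_j\leq \Delta_t\sum_jh_j+\sum_{j<t}h_j(\Delta_j-\Delta_t).
\]
Both terms on the right are non-positive. The first is negative if $\Delta_t>0$, and the second is negative if $\Delta_t=0$. Hence $\nu_z(\sum_jh_j\delta_j)<0$ for some $z$, and the result follows.
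\end{proof}

\section{The basic inequality}

In this section we fix a vertex $x$ and write $\delta_j=\delta_j(x)$. Arcs start at $x$ unless stated otherwise, and $\Es$ denotes the mean over the short $s$-arcs $p$. Put
\[
X_i=w_{s-i}D_i,\qquad \xi_i=w_{s-i}^2\,\delta_i\qquad (1\leq i\leq s),
\]
and
\[
\varphi=\sum_{i\leq t}X_i,\qquad \psi=\sum_{i\leq t'}X_i,\qquad S=\sum_{i\leq t}\xi_i,\qquad T=\sum_{t'<i\leq s}\xi_i .
\]
Let $\xi_*=\xi_{t+1}$ if $s$ is odd, and $\xi_*=0$ if $s$ is even.

For an $s$-arc $p$ ending at $u$, set $F(p)=f(u)-f(x)-\beta_s$. Applying \eqref{eq-expand} to $p$, and also to $\hat p$ when $p$ is short, we have
\begin{align}
F(p)&=\sum_{i\leq s}X_i(p), \label{eq-F1}\\
F(p)&=\beta_q-\beta_s+\sum_{j\leq q}w_{q-j}D_j(\hat p)\qquad\text{if $p$ is short.}\label{eq-F2}
\end{align}

For a short $s$-arc $p$, let $\bar\varphi(p)$ and $\bar\psi(p)$ be the means of $\varphi$ and $\psi$ over the $a$ short arcs with spine $\hat p$. Define
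\[
W=\tfrac12(\bar\varphi+\bar\psi),\qquad
\kappa=\Es\big[D_t(p)D_{t'}(\hat p)\big]=\Es\big[D_{t'}(p)D_t(\hat p)\big].
\]
The two expressions for $\kappa$ agree by Lemma \ref{lem-uniform}(2). By Lemma \ref{lem-uniform}(1) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-kappa}
\kappa^2\leq\delta_t\delta_{t'} .
\end{equation}

Let $(\alpha,\alpha')$ be a uniformly random divergent pair of arcs of lengths $i$ and $j$. The mean of $D_i(\alpha)D_j(\alpha')$ is $-\delta_1/r$ if $i=j=1$, because $D_1$ has sum zero over the $k$ edges at $x$. In all other cases the mean is zero, as we see by averaging first over the last vertex of an arc of length at least $2$. So Lemma \ref{lem-uniform}(3) gives, for $i+j\leq q$,
\begin{equation}\label{eq-orth}
\Es\big[D_i(p)D_j(\hat p)\big]=
\begin{cases}
-\delta_1/r & \text{if } i=j=1,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{propo}\label{prop-basic}
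We have $B+R\geq 0$, where
\begin{align*}
B&=r(T-S)-2\Big(1+\frac{a(a-2)}{r}\Big)\xi_1-a\sum_{j\leq q}w_{q-j}^2\,\delta_j,\\
R&=4a\,\Es[FW]-2a^2\,\Es[W^2]+2a(a-2)w_tw_{t'}\kappa+\Big(\frac{a^2}{2}-a\Big)\xi_* .
\end{align*}
\end{propo}

\begin{proof}
Let $N=kr^{q-1}$. There are $rN$ arcs of length $s$ from $x$, and $aN$ of them are short. Write $p^*$ for the mate of a long arc $p$. Since $p\mapsto p^*$ is an involution which preserves $F$,
\begin{equation}\label{eq-square}
0\leq\sum_{p\ \mathrm{long}}\big(F(p)-\varphi(p)-\psi(p^*)\big)^2
=\sum_{p\ \mathrm{long}}Q(p)+2\sum_{p\ \mathrm{long}}\varphi(p)\psi(p^*),
\end{equation}
where $Q=F^2-2F(\varphi+\psi)+\varphi^2+\psi^2$. We evaluate each sum on the right by summing over all arcs and then subtracting the short ones.

\medskip\noindent\textit{The first sum.}
By \eqref{eq-F1} and orthogonality, the mean of $Q$ over all $s$-arcs is
\[
(S+\xi_*+T)-2(2S+\xi_*)+(2S+\xi_*)=T-S .
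\]
On short arcs, $F$ depends only on the spine, while $\varphi$ and $\psi$ depend only on $p|_q$. Hence
\[
\Es[Q]=\Es[F^2]-4\Es[FW]+2S+\xi_*,
\]
and so
\begin{equation}\label{eq-first}
\frac1N\sum_{p\ \mathrm{long}}Q(p)=r(T-S)-a\,\Es[F^2]+4a\,\Es[FW]-2aS-a\xi_* .
\end{equation}

\medskip\noindent\textit{The second sum.}
Let $\alpha,\alpha'$ be divergent arcs of lengths $t,t'$. The ordered pairs of mates $(p,p')$ with $p|_t=\alpha$ and $p'|_{t'}=\alpha'$ correspond to the $2s$-cycles containing the $s$-arc formed by $\alpha$ and $\alpha'$. By Lemma \ref{lem-arcs}, there is one such cycle if that $s$-arc is long, and there are $1+(a-2)$ if it is short.

There are $rN$ divergent pairs $(\alpha,\alpha')$, and the mean of $\varphi(\alpha)\psi(\alpha')$ over them is $-\xi_1/r$. By Lemma \ref{lem-uniform}(4), exactly $aN$ of these pairs form a short arc. By \eqref{eq-orth}, the mean over those is
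\[
\Es\big[\varphi(p)\psi(\hat p)\big]=-\xi_1/r+w_tw_{t'}\kappa ,
\]
since $(t,t')$ is the only pair $(i,j)$ with $i\leq t$, $j\leq t'$ and $i+j>q$. Thus, summing over all ordered pairs of mates,
\[
\frac1N\sum_{(p,p')}\varphi(p)\psi(p')=-\Big(1+\frac{a(a-2)}{r}\Big)\xi_1+a(a-2)w_tw_{t'}\kappa .
\]
Grouping the short arcs by their spines, we see that the short pairs of mates contribute
\[
a^2\,\Es[\bar\varphi\bar\psi]-a\,\Es[\varphi\psi]=a^2\,\Es[\bar\varphi\bar\psi]-aS
\]
to the left side. Therefore
\begin{equation}\label{eq-second}
\begin{split}
\frac1N\sum_{p\ \mathrm{long}}\varphi(p)\psi(p^*)={}&-\Big(1+\frac{a(a-2)}{r}\Big)\xi_1+a(a-2)w_tw_{t'}\kappa\\
&-a^2\,\Es[\bar\varphi\bar\psi]+aS .
\end{split}
\end{equation}

\medskip
By \eqref{eq-F2}, we have $\Es[F^2]\geq\sum_{j\leq q}w_{q-j}^2\delta_j$. Also $\bar\varphi\bar\psi=W^2-\frac14(\bar\psi-\bar\varphi)^2$, and by convexity
\[
\Es[(\bar\psi-\bar\varphi)^2]\leq\Es[(\psi-\varphi)^2]=\xi_* .
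\]
The result follows on substituting \eqref{eq-first} and \eqref{eq-second} into \eqref{eq-square} and using these two estimates.
\end{proof}

To estimate $R$ we project $W$ onto the increments of the spine. Put $m_j=\Es[W(p)D_j(\hat p)]$ for $1\leq j\leq q$. Since $W$ has mean zero, \eqref{eq-F2} and Bessel's inequality give
\begin{equation}\label{eq-bessel}
\Es[FW]=\sum_{j\leq q}w_{q-j}m_j,\qquad \Es[W^2]\geq\sum_{j\leq q}\frac{m_j^2}{\delta_j}.
\end{equation}
Here and below, a quotient whose denominator vanishes is read as $0$; its numerator then vanishes too.

\begin{lemma}\label{lem-m}
Suppose that $s\geq 4$. Then $m_j\leq 0$ for $j<t$. Moreover, $m_t=w_t\kappa$ if $s$ is even, and $m_t=\frac12w_t\kappa$ if $s$ is odd.
\end{lemma}

\begin{proof}
As $D_j(\hat p)$ depends only on the spine,
\[
m_j=\tfrac12\,\Es\big[(\varphi+\psi)(p)\,D_j(\hat p)\big].
\]
Only the increments $D_i$ with $i\leq t'$ occur in $\varphi+\psi$, and they have positive coefficients. If $j<t$, then $i+j\leq q$ for all these $i$, so $m_j\leq 0$ by \eqref{eq-orth}. If $j=t$, then $j\geq 2$, and by \eqref{eq-orth} only $i=t'$ contributes. The coefficient of $D_{t'}$ in $\frac12(\varphi+\psi)$ is $w_t$ for $s$ even and $\frac12w_t$ for $s$ odd.
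\end{proof}

\section{Proofs of the main results}

In each case we bound $B+R$ from above by a linear form $\sum_jh_j\delta_j$ whose coefficients do not depend on $x$. If these coefficients satisfy the conditions of Proposition \ref{prop-red}, then $B+R<0$ at some vertex, contrary to Proposition \ref{prop-basic}.

We write $u_n=1-w_n^2$, so that $0<u_n\leq 2r^{-n-1}$. By \eqref{eq-r},
\begin{equation}\label{eq-u}
a\sum_{n\geq 0}u_n\leq 2,\qquad a\sum_{n\geq 1}u_n\leq\frac2r .
\end{equation}

\subsection{Graphs of large girth}

Theorem \ref{thm-girth} is a consequence of the following lemma.

\begin{lemma}\label{lem-girth}
Suppose that $s\geq 4$. Put $M=a^2/2$ if $s$ is even, and $M=a(2a-3)$ if $s$ is odd. Then
\[
M>a(s-1)-2(t'-1)+3 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq-bessel}, the first two terms of $R$ have sum at most
\[
\sum_{j\leq q}\Big(4aw_{q-j}m_j-\frac{2a^2m_j^2}{\delta_j}\Big).
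\]
The summands with $j<t$ are non-positive, by Lemma \ref{lem-m}. Completing the square shows that each summand with $j>t$ is at most $2w_{q-j}^2\delta_j$. Let $R_0$ be the summand with $j=t$ plus the last two terms of $R$, and put $y=w_t|\kappa|/\sqrt{\delta_t}$.

If $s$ is even, then $m_t=w_t\kappa$ and $\xi_*=0$. Hence
\[
R_0\leq\big(4a+2a(a-2)\big)y\sqrt{\delta_t}-2a^2y^2\leq\frac{a^2}{2}\,\delta_t .
\]
If $s$ is odd, then $m_t=\frac12w_t\kappa$, and $y^2\leq\delta_{t+1}$ by \eqref{eq-kappa}. Using $2y\sqrt{\delta_t}\leq y^2+\delta_t$, we find that
\begin{align*}
R_0&\leq 2a(a-1)y\sqrt{\delta_t}-\frac{a^2}{2}y^2+\Big(\frac{a^2}{2}-a\Big)\delta_{t+1}\\
&\leq a(a-1)\delta_t+\Big(\frac{a^2}{2}-a\Big)(y^2+\delta_{t+1})\\
&\leq a(a-1)\delta_t+a(a-2)\delta_{t+1}.
\end{align*}
Thus $B+R\leq\sum_jh_j\delta_j$, where the $h_j$ are the coefficients of the linear form
\[
B+2\sum_{t<j\leq q}w_{q-j}^2\delta_j+
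\begin{cases}
\frac12a^2\delta_t & \text{if $s$ is even},\\
a(a-1)\delta_t+a(a-2)\delta_{t+1} & \text{if $s$ is odd}.
\end{cases}
\]

Clearly $h_j<0$ for $j<t$, and $h_s=rw_0^2>0$. For $t'<j\leq q$ we have
\[
h_j=rw_{s-j}^2-(a-2)w_{q-j}^2>0 .
\]
If $s$ is odd, then also $h_{t+1}=(a-2)(a-w_{t-1}^2)>0$. So Propositions \ref{prop-red} and \ref{prop-basic} imply that $\sum_jh_j\geq 0$.

On the other hand, $\sum_jh_j=M-aq+2(t'-1)+\varepsilon$, where
\[
\varepsilon=-r\Big(\sum_{n=0}^{t-1}u_n-\sum_{n=t'}^{q}u_n\Big)-2w_q^2\Big(1+\frac{a(a-2)}{r}\Big)+a\sum_{n=0}^{q-1}u_n-2\sum_{n=0}^{t'-2}u_n .
\]
The sequence $u_n$ is decreasing, and the two sums in the first bracket each have $t$ terms. As $t'\geq 2$, the first term of $\varepsilon$ is therefore at most
\[
-r(u_0-u_{t'})\leq-2+\frac1r+\frac{2}{r^2}.
\]
Since $w_q^2\geq 1-2r^{-4}$ and $2aw_q^2\geq 5$, the second term is at most $-2+4r^{-4}-5(a-2)/r$. By \eqref{eq-u}, the last two terms have sum at most
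\[
(a-2)u_0+\frac2r\leq\frac{2(a-2)}{r}+\frac2r .
\]
Altogether,
\[
\varepsilon\leq-4-\frac{3(a-3)}{r}+\frac{2}{r^2}+\frac{4}{r^4}<-3,
\]
and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-girth}.}
Suppose that there is an infinite graph with the given parameters. Then $a\geq 3$ by Theorem \ref{known}(2), and so $s\geq 4$ in both cases.

Let $s$ be even. Lemma \ref{lem-girth} gives
\[
\tfrac12a^2-a(s-1)+s-5>0 .
\]
The left side is a convex function of $a$. Its values at $a=3$ and $a=2s-3$ are $\frac52-2s$ and $-\frac72$ respectively. So it is negative for $3\leq a\leq 2s-3$, a contradiction.

Let $s$ be odd, so that $s-1\geq 2a$. Lemma \ref{lem-girth} gives
\begin{equation}\label{eq-odd}
a(2a-3)>(a-1)(s-1)+3 .
\end{equation}
The right side is at least $2a^2-2a+3$, and again we have a contradiction. \qed

\subsection{Graphs with large $a$}

When $a$ is a substantial proportion of $k$, the last increment of a short arc cannot have large mean square. This forces $W$ to be correlated with $F$.

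\medskip
\noindent{\bf Proof of Theorem \ref{thm-dense}.}
Suppose that $\Gamma$ is infinite and $8k\leq a(s-3)$. By \eqref{eq-r},
\[
1<\frac ra<\frac{s-3}{8}\leq\frac{t-1}{4},
\]
and so $t\geq 6$.

Put $Z=\frac12(\varphi+\psi)$. The short arcs form a proportion $a/r$ of all $s$-arcs from $x$, so $\Es[X_s^2]\leq(r/a)\delta_s$. Also $\Es[Z^2]=S+\frac14\xi_*$. Using \eqref{eq-F1}, Lemma \ref{lem-uniform}(1) and the inequality $X_sZ\geq-\frac14Z^2-X_s^2$, we obtain
\begin{equation}\label{eq-FW}
\Es[FW]=\Es[FZ]=S+\tfrac12\xi_*+\Es[X_sZ]\geq\tfrac34S-\frac ra\,\delta_s .
\end{equation}

Next put $G(p)=\sum_{j=t}^{q}w_{q-j}D_j(\hat p)$. By \eqref{eq-bessel} and Lemma \ref{lem-m}, we have $\Es[GW]\geq\Es[FW]$. As $W^2\geq GW-\frac14G^2$, it follows that
\[
\Es[W^2]\geq\Es[FW]-\frac14\sum_{j=t}^{q}\delta_j .
\]
Together with \eqref{eq-FW} and \eqref{eq-kappa}, this gives
\begin{equation}\label{eq-Rdense}
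R\leq-2a(a-2)\Big(\frac34S-\frac ra\,\delta_s\Big)+\frac{a^2}{2}\sum_{j=t}^{q}\delta_j+a(a-2)(\delta_t+\delta_{t'})+\frac{a^2}{2}\,\delta_{t'} .
\end{equation}

Let $\sum_jh_j\delta_j$ be the sum of $B$ and the right side of \eqref{eq-Rdense}. Then $h_j<0$ for $j<t$, while $h_j\geq\frac12a^2-a>0$ for $t<j\leq q$, and $h_s>0$.

By \eqref{eq-u}, the sum of the coefficients of $B$ is at most $-aq+2$. The sum of the coefficients of $\frac34S-(r/a)\delta_s$ is at least
\[
\frac{3t}{4}-\frac34\sum_{n\geq 6}u_n-\frac{t-1}{4}\geq\frac t2 .
\]
Since $q-t+1\leq t+1$ and $2t-q\leq 1$, we conclude that
\begin{align*}
\sum_jh_j&\leq-aq+2-a(a-2)t+\frac{a^2}{2}(t+1)+2a(a-2)+\frac{a^2}{2}\\
&=-\frac{a^2}{2}(t-6)+a(2t-q-4)+2\leq 2-3a<0 .
\end{align*}
This contradicts Propositions \ref{prop-red} and \ref{prop-basic}. \qed

\subsection{Graphs with $a=3$}

Here the only girth which needs a further argument is $5$.

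\medskip
\noindent{\bf Proof of Theorem \ref{thm-three}.}
Suppose that $\Gamma$ is infinite and $a=3$. Theorem \ref{thm-girth}(1) excludes even $s$, and \eqref{eq-odd} excludes odd $s\geq 5$. So $s=3$, $q=2$, $t=1$ and $t'=2$. Then
\[
B=r(w_0^2\delta_3-w_2^2\delta_1)-2\Big(1+\frac3r\Big)w_2^2\delta_1-3w_1^2\delta_1-3w_0^2\delta_2,
\]
and by \eqref{eq-bessel},
\begin{equation}\label{eq-R3}
R\leq\Big(12w_1m_1-\frac{18m_1^2}{\delta_1}\Big)+\Big(12w_0m_2-\frac{18m_2^2}{\delta_2}\Big)+6w_1w_2\kappa+\frac32\,\delta_2 .
\end{equation}

Put $\kappa'=\Es[D_2(p)D_2(\hat p)]$. Since $\frac12(\varphi+\psi)=w_2D_1+\frac12w_1D_2$, we have
\[
m_1=-\frac{w_2\delta_1}{r}+\frac{w_1\kappa}{2},\qquad m_2=w_2\kappa+\frac{w_1\kappa'}{2}.
\]
The mean square of $\frac23\big(D_1(p)+D_1(\hat p)\big)-D_2(p)-D_2(\hat p)$ is
\[
\frac89\Big(1-\frac1r\Big)\delta_1-\frac83\,\kappa+2\delta_2+2\kappa' .
\]
This is non-negative, so $-\kappa'\leq\frac49\delta_1-\frac43\kappa+\delta_2$. Completing a square and then using this bound, we get
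\begin{align*}
12w_0m_2-\frac{18m_2^2}{\delta_2}&\leq-3m_2+2\big(w_0+\tfrac14\big)^2\delta_2\\
&\leq-(3w_2+2w_1)\kappa+\tfrac23\delta_1+\Big(\tfrac32+2\big(w_0+\tfrac14\big)^2\Big)\delta_2 .
\end{align*}

Substitute this into \eqref{eq-R3}. The coefficient of $\kappa$ becomes $\frac12\theta w_1$, where
\[
\theta=12w_2-6w_2/w_1-4 .
\]
As $r\geq 4$, we have $0\leq\theta\leq 2$. Hence $\frac12\theta w_1\kappa\leq\theta m_1+2\delta_1/r$, and
\[
(12w_1+\theta)m_1-\frac{18m_1^2}{\delta_1}\leq\frac{14^2}{72}\,\delta_1=\frac{49}{18}\,\delta_1 .
\]
It follows that
\[
R\leq\Big(\frac{61}{18}+\frac2r\Big)\delta_1+\Big(\frac{25}{8}+w_0+2w_0^2\Big)\delta_2 .
\]

Now add $B$, and use $w_n^2\geq 1-2r^{-n-1}$, $w_0-w_0^2\leq 1/r$ and $r\geq 4$. We obtain $B+R\leq h_1\delta_1+h_2\delta_2+h_3\delta_3$, where
\[
h_1=-r-\frac{29}{18}-\frac4r+\frac{8}{r^2}+\frac{7}{r^3},\qquad h_2=\frac{25}{8}+\frac1r,\qquad h_3=r-2+\frac1r .
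\]
Here $h_2$ and $h_3$ are positive, and
\[
h_1+h_2+h_3=-\frac{35}{72}-\frac2r+\frac{8}{r^2}+\frac{7}{r^3}\leq-\frac{35}{72}+\frac{7}{64}<0 .
\]
This contradicts Propositions \ref{prop-red} and \ref{prop-basic}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Let $\Gamma$ be an $(s,c,a,k)$-graph with $s\geq 2a$ or $a\leq 3$. By Theorem \ref{known}(2), we may assume that $a>c\geq 2$. If $a=3$, then $c=2$, and $\Gamma$ is finite by Theorem \ref{known}(3) for $s=2$ and by Theorem \ref{thm-three} for $s\geq 3$. If $a\geq 4$, then $s\geq 2a\geq 8$, and $\Gamma$ is finite by Theorem \ref{thm-girth} for $c=2$ and by Theorem \ref{known}(4) for $c\geq 3$.

Finally, suppose that there are infinitely many non-isomorphic graphs with the given parameters. As the valency is bounded, their diameters are unbounded. The diagonal argument on rooted balls used in Lemma \ref{lem-exist} then yields an infinite $(s,c,a,k)$-graph, contrary to what we have just proved. \qed

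\end{document}
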